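\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mat}{\mathsf{Mat}}
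\newcommand{\QCA}{\mathrm{QCA}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}

\title[Cellular automata, invertible phases and tensor powers]
{Quantum cellular automata and invertible phases via infinite tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones, Sopenko and Thorngren proved that, for infinite-dimensional on-site Hilbert spaces, the group of quantum cellular automata over $X\times\ZZ$, the group of invertible phases over $X\times\ZZ$, and the Brauer group of quasi-local algebras over $X$ are isomorphic. We give a short proof of this theorem, for bosons and fermions and for every uniformly locally finite metric space $X$. The main step is an Eilenberg swindle in which infinitely many copies of a system are placed on the same sites. It identifies cellular automata with invertible phases directly, and it does so over every uniformly locally finite metric space, with or without a factor of $\ZZ$. The comparison with the Brauer group then follows by collapsing a half-space onto its boundary.
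\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A state of a quantum lattice system is invertible if it can be disentangled by a quantum circuit once a suitable second state is stacked on top of it. Under stacking, the phases of such states over a space $Y$ form an abelian group $\IP(Y)$. Kitaev \cite{Kitaev} proposed that these groups are governed by homotopy theory.

A second abelian group, $\QCA(Y)$, classifies quantum cellular automata (QCAs) modulo circuits and ancillas \cite{FHH}. A QCA turns a product state into an invertible state, so there is a homomorphism from $\QCA(Y)$ to $\IP(Y)$. For finite-dimensional spins this map loses information: the shift of a chain fixes a product state, although its index is non-trivial \cite{GNVW}. In that setting, Haah \cite{Haah} described QCAs by a Brauer group of algebras in one dimension lower, and this description has been developed further by Ji and Yang \cite{JY} and by Ludewig \cite{Ludewig}.

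Jones, Sopenko and Thorngren \cite{JST} recently found that the three classifications agree when the on-site Hilbert spaces are infinite-dimensional. The purpose of this paper is to give a simpler proof of their main theorem. The prefix $\mathrm s$ denotes the fermionic version.

\begin{theoremA}[{\cite[Theorem A]{JST}}]
For every uniformly locally finite metric space $X$,
\[
(\mathrm s)\QCA(X\times\ZZ)\;\cong\;(\mathrm s)\IP(X\times\ZZ)\;\cong\;(\mathrm s)\Br(X).
\]
\end{theoremA}

The proof in \cite{JST}, which is the only earlier one we know of, compares each of the first two groups with the Brauer group. For QCAs it adapts Haah's boundary algebras, using the tensor splitting theorem of Ge and Kadison \cite{GK}. For states it uses factoriality and a split property of half-space algebras, a folding argument, and two auxiliary coupled-wire states whose invertibility has to be established. We need none of these steps. We compare QCAs with states first, and this comparison involves no geometry.

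\begin{theoremB}
For every uniformly locally finite metric space $Y$, applying a QCA to the product state $\omega_0$ defines an isomorphism $\ev:(\mathrm s)\QCA(Y)\to(\mathrm s)\IP(Y)$.
\end{theoremB}

In \cite{JST} this is obtained for $Y=X\times\ZZ$, as a consequence of Theorem A. The idea of our proof is as follows. Infinitely many copies of a system can be placed on the same sites, provided that we choose a state in which to form the infinite tensor product. A QCA $\alpha$ that fixes $\omega_0$ therefore has an infinite tensor power $\alpha^\infty$. It satisfies $\alpha\otimes\alpha^\infty\cong\alpha^\infty$, so $\alpha$ is trivial. Likewise, if $\tilde\omega$ is an inverse of $\omega$, then bracketing $\omega\otimes\tilde\omega\otimes\omega\otimes\tilde\omega\otimes\cdots$ in two ways gives a locality preserving isomorphism from $\omega\otimes\omega_0$ to $\omega_0$. This isomorphism is a QCA that prepares the phase of $\omega$.

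Theorem A is then proved by showing that the second arrow in
\[
\QCA(X\times\ZZ)\xrightarrow{\ \ev\ }\IP(X\times\ZZ)\xrightarrow{\ \partial\ }\Br(X),
\]
which takes the boundary algebra of a state, is bijective (Theorem \ref{thm:boundary}). Having both descriptions of the bulk is what keeps this short. States make it easy to see that $\partial$ is well defined, and QCAs make it easy to see that it is bijective. The resulting isomorphisms are the ones constructed in \cite{JST} (Remark \ref{rem:maps}).

\begin{remark}
Several ideas are borrowed. The definitions, including the boundary algebra of a state, are from \cite{JST}. The generalized shift in Proposition \ref{prop:surj} is Haah's \cite[Lemma 3.9]{Haah}. The group structure on QCAs follows \cite{ANW,FHH}. The Eilenberg swindle is classical \cite{Bass}, and the version along a half-line in Proposition \ref{prop:half} is a variant of arguments in \cite[\S4]{JST} and \cite{Ludewig}. Alternating stacks of a state and its inverse, displaced in space, appear in \cite[\S5]{JST} and are usually attributed to Kitaev. Infinitely many copies of an entangled state, which can absorb one more copy, are the mechanism behind exact embezzlement of entanglement \cite{CLP,CCLP}. What we add is the use of such on-site tensor powers to prove Theorem B, and the collapsing argument of Proposition \ref{prop:inj}. No result of the papers just cited is assumed below.
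\end{remark}

\subsection{Notations and conventions}

\begin{itemize}
\item $X$ and $Y$ are uniformly locally finite metric spaces: for each $r$, the balls of radius $r$ have uniformly bounded cardinality. Such spaces are countable. We write $U^{+r}$ for the set of points within distance $r$ of $U$. The space $X\times\ZZ$ has the Euclidean product metric, and intervals are intervals of integers.
\item Hilbert spaces are separable, non-zero and $\ZZ/2$-graded. Algebras and homomorphisms are graded, and states are even. The bosonic case is the case in which all gradings are trivial. The proofs are the same in both cases, so we drop the prefix $\mathrm s$.
\item We fix a Hilbert space $\cH$ with an even unit vector $e$. Its superdimension is $\infty|\infty$ for fermions and $\infty|0$ for bosons.
\item $S''$ is the von Neumann algebra generated by $S$, and $\cP\vee\cR=(\cP\cup\cR)''$. Composition is written as juxtaposition, so that $\omega\alpha=\omega\circ\alpha$.
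\end{itemize}

\section{Superalgebras}

Tensor products follow the Koszul sign rule, $(a\otimes b)(\xi\otimes\eta)=(-1)^{|b||\xi|}a\xi\otimes b\eta$. Homogeneous operators \emph{supercommute} if $ab=(-1)^{|a||b|}ba$. The tensor product of von Neumann superalgebras is the graded spatial one.

Let $(\cK_i,\Omega_i)$ be a countable family of Hilbert spaces with even unit vectors. Their tensor product is the completed union of the finite tensor products, which are embedded in one another by inserting the missing vectors $\Omega_i$. It is separable and contains the even unit vector $\bigotimes_i\Omega_i$. We use three standard properties of this construction \cite{vN}.
\begin{enumerate}
\item[(T1)] Any reordering or regrouping of the factors is implemented by an even unitary that respects $\bigotimes_i\Omega_i$ and the copy of each $B(\cK_i)$.
\item[(T2)] Even unitaries $W_i:\cK_i\to\cK_i'$ with $W_i\Omega_i=\Omega_i'$ have a tensor product $\bigotimes_iW_i$.
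\item[(T3)] The copies of $B(\cK_i)$ with $i\in S$ generate the von Neumann algebra $B(\bigotimes_{i\in S}\cK_i)\otimes1$.
\end{enumerate}
The grading causes no difficulty, because the $\Omega_i$ are even. Indeed, (T1) and (T2) follow from the finite case by density. For (T3), any operator on $\bigotimes_{i\in S}\cK_i$ is the strong limit of its compressions to finitely many factors, each tensored with the identity.

By counting dimensions, there are even unitaries
\begin{equation}\label{eq:absorb}
(\cH,e)^{\otimes k}\cong(\cH,e)\qquad(1\le k\le\infty).
\end{equation}
We need only one further fact about von Neumann algebras.

\begin{lemma}\label{lem:split}
Let $\pi:B(\cK)\to B(\cL)$ be a normal unital representation, and let $\cP\subset B(\cL)$ be a von Neumann superalgebra that supercommutes with its image. Then $a\otimes b\mapsto\pi(a)b$ extends to an isomorphism $B(\cK)\otimes\cP\to\pi(B(\cK))\vee\cP$. In particular, the operators that supercommute with $B(\cK)\otimes1$ on $\cK\otimes\cL_0$ are those in $1\otimes B(\cL_0)$.
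\end{lemma}

\begin{proof}
Reversing the grading of $\cK$ if necessary, choose an even unit vector $k\in\cK$, and put $\cL_0=\pi(|k\rangle\langle k|)\cL$. The map $\xi\otimes\eta\mapsto\pi(|\xi\rangle\langle k|)\eta$ is an even isometry $\cK\otimes\cL_0\to\cL$, and it is onto because $\pi$ is normal. It identifies $\pi(a)$ with $a\otimes1$.

Let $\Gamma$ be the parity operator of $\cK$. If a homogeneous $b$ supercommutes with $B(\cK)\otimes1$, then $(\Gamma^{|b|}\otimes1)b$ commutes with it in the ordinary sense. By the sign rule, this says that $b\in1\otimes B(\cL_0)$. Thus $\cP=1\otimes\cP_0$ for some $\cP_0\subset B(\cL_0)$, and the claim follows.
\end{proof}

\section{Quasi-local algebras}

\begin{definition}
A \emph{quasi-local algebra} $\cA$ over $Y$ is given by von Neumann superalgebras $\cA_U$ with separable preduals, one for each finite $U\subset Y$. We require that $\cA_U$ is a unital von Neumann subalgebra of $\cA_V$ when $U\subset V$, and that $\cA_U$ and $\cA_V$ supercommute when $U\cap V=\emptyset$. The letter $\cA$ also denotes the norm completion of their union. For infinite $S\subset Y$, we let $\cA_S$ be the $C^*$-subalgebra generated by the $\cA_U$ with $U\subset S$. Tensor products are defined by $(\cA\otimes\cB)_U=\cA_U\otimes\cB_U$.

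A $*$-isomorphism $\varphi:\cA\to\cB$ has \emph{spread} $l$ if $\varphi$ maps $\cA_U$ normally into $\cB_{U^{+l}}$ and $\varphi^{-1}$ maps $\cB_U$ normally into $\cA_{U^{+l}}$, for all finite $U$. From now on, \emph{isomorphism} and the symbol $\cong$ refer to isomorphisms of bounded spread. States are assumed to be normal on every $\cA_U$.
\end{definition}

A \emph{net} is a quasi-local algebra whose local algebras are von Neumann superalgebras on one common Hilbert space. Two nets on the same Hilbert space are \emph{$l$-interleaved} if
\[
\cA_U\subset\cB_{U^{+l}}\quad\text{and}\quad\cB_U\subset\cA_{U^{+l}}\qquad\text{for all finite }U.
\]
In that case the identity map is an isomorphism $\cA\cong\cB$ of spread $l$.

\subsection{Invertible quasi-local algebras and the Brauer group}

A \emph{product algebra} has local algebras $B(\bigotimes_{y\in U}\cH_y)$ for some Hilbert spaces $\cH_y$, where $\cH_y=\CC$ is allowed. The product algebra with $\cH_y=\cH$ for all $y$ is denoted $\Mat(Y)$. Its \emph{vacuum} $\omega_0$ is the product state given by $e$ at every site.

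A zero-spread isomorphism of product algebras is implemented at each site by a homogeneous unitary. We call it \emph{on-site} if all these unitaries are even. For any product algebra $\cA$ there is an on-site isomorphism $\Mat(Y)\cong\cA\otimes\Mat(Y)$. We identify $\Mat(Y)\otimes\Mat(Y)$ with $\Mat(Y)$ by the on-site isomorphism coming from \eqref{eq:absorb}. This identifies $\omega_0\otimes\omega_0$ with $\omega_0$.

\begin{definition}
A quasi-local algebra $\cA$ over $X$ is \emph{invertible} if $\cA\otimes\cB\cong\Mat(X)$ for some $\cB$. Two algebras $\cA_1,\cA_2$ are \emph{Brauer equivalent} if $\cA_1\otimes\Mat(X)\cong\cA_2\otimes\Mat(X)$. The \emph{Brauer group} $\Br(X)$ consists of the equivalence classes of invertible algebras, with $[\cA_1]+[\cA_2]=[\cA_1\otimes\cA_2]$.
\end{definition}

\subsection{Pointed nets and infinite tensor powers}

\begin{definition}
A \emph{pointed net} is a net $\cN$ together with an even unit vector $\Omega$ in its Hilbert space. An \emph{isomorphism} $(\cN_1,\Omega_1)\to(\cN_2,\Omega_2)$ of spread $l$ is an even unitary $W$ such that $W\Omega_1=\Omega_2$ and $W\cN_1W^*$ is $l$-interleaved with $\cN_2$.

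The tensor product of countably many pointed nets $(\cN_i,\Omega_i)$ acts on the tensor product of their Hilbert spaces and is pointed by $\bigotimes_i\Omega_i$. Its local algebra at $U$ is the von Neumann algebra generated by the copies of all the $(\cN_i)_U$. We write $\cN^\infty=\cN\otimes\cN\otimes\cdots$.
\end{definition}

A state $\omega$ on a product algebra $\cA$ gives a pointed net $\cN(\omega)$. Its local algebras are $\pi_\omega(\cA_U)$ in the GNS representation, and its vector is the cyclic vector $\Omega_\omega$. The GNS space is separable, and it is graded with $\Omega_\omega$ even. The representation is normal on each factor $\cA_U$, hence faithful, so the quasi-local algebra underlying $\cN(\omega)$ is $\cA$. Uniqueness of the GNS representation gives two facts:
\begin{itemize}
\item $\cN(\omega_1\otimes\omega_2)=\cN(\omega_1)\otimes\cN(\omega_2)$.
\item Isomorphisms $W:\cN(\omega_1)\to\cN(\omega_2)$ correspond to isomorphisms $\varphi$ of the product algebras with $\omega_1=\omega_2\varphi$. The correspondence is $W\pi_{\omega_1}(a)W^*=\pi_{\omega_2}(\varphi(a))$, and it preserves the spread.
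\end{itemize}
We put $\cT=\cN(\omega_0)$. This net acts on $\bigotimes_{y\in Y}(\cH,e)$.

\begin{lemma}\label{lem:powers}
\leavevmode
\begin{enumerate}
\item There are zero-spread isomorphisms of pointed nets
\[
\cN\otimes\cN^\infty\cong\cN^\infty,\qquad
(\cN_1\otimes\cN_2)^\infty\cong\cN_1^\infty\otimes\cN_2^\infty,\qquad
\cT^\infty\cong\cT .
\]
\item An isomorphism $W:\cN_1\to\cN_2$ of spread $l$ induces an isomorphism $W^\infty:\cN_1^\infty\to\cN_2^\infty$ of spread $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two isomorphisms are regroupings (T1). For the third, group the factors of $\cT^\infty$ by site. By (T3), the result is the product algebra with $(\cH,e)^{\otimes\infty}$ at every site, and \eqref{eq:absorb} applies. For (2), take $W^\infty=W\otimes W\otimes\cdots$, which exists by (T2). It conjugates each copy of $(\cN_1)_U$ into the corresponding copy of $(\cN_2)_{U^{+l}}$, and similarly for its inverse.
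\end{proof}

\begin{prop}\label{prop:swindle}
If $\cN\otimes\tilde\cN\cong\cT$ as pointed nets with spread $l$, then $\cN\otimes\cT\cong\cT$ as pointed nets with spread $2l$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:powers}, $\cN^\infty\otimes\tilde\cN^\infty\cong(\cN\otimes\tilde\cN)^\infty\cong\cT^\infty\cong\cT$ with spread $l$. Using this twice,
\[
\cN\otimes\cT\;\cong\;\cN\otimes\cN^\infty\otimes\tilde\cN^\infty\;\cong\;\cN^\infty\otimes\tilde\cN^\infty\;\cong\;\cT.\qedhere
\]
\end{proof}

\begin{remark}
The local algebras of $\cN(\omega)^\infty$ need not be of type I, so this net is in general not a product algebra. The proposition therefore produces an isomorphism, but no reason for it to be a circuit. This is why the swindle does not make every invertible phase trivial.
\end{remark}

\section{Quantum Cellular Automata}

\begin{definition}
A \emph{QCA} over $Y$ is a bounded spread automorphism of a product algebra over $Y$. A \emph{layer} is a QCA of the form $\prod_i\Ad u_i$, where the \emph{gates} $u_i$ are even unitaries supported on disjoint sets of uniformly bounded diameter. A \emph{circuit} is a composition of finitely many layers.
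\end{definition}

On-site automorphisms, such as the swap of $\cA\otimes\cA$, are layers.

\begin{lemma}\label{lem:normal}
The circuits form a normal subgroup of the QCAs on a product algebra $\cA$. Moreover, $\alpha\otimes\alpha^{-1}$ is a circuit for every QCA $\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha$ have spread $l$, and let a layer have gates $u_i$ supported on $U_i$. Its conjugate by $\alpha$ is $\prod_i\Ad\alpha(u_i)$. These gates commute and are supported on the sets $U_i^{+l}$. By uniform local finiteness, each of these sets meets at most $N$ others, for some $N$. A greedy colouring therefore sorts the gates into $N+1$ layers. Finally, if $\tau$ is the swap, then $\alpha\otimes\alpha^{-1}=(\alpha\otimes\Id)\tau(\alpha\otimes\Id)^{-1}\tau$.
\end{proof}

\begin{definition}
A \emph{stabilization} of a QCA $\alpha$ on $\cA$ is a QCA $\sigma^{-1}(\alpha\otimes\Id)\sigma$ on $\Mat(Y)$, where $\sigma:\Mat(Y)\to\cA\otimes\Mat(Y)$ is a zero-spread isomorphism. We write $[\alpha]$ for its class modulo circuits, and $\QCA(Y)$ for the set of all these classes.
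\end{definition}

\begin{lemma}\label{lem:group}
The class $[\alpha]$ does not depend on $\sigma$, and $\QCA(Y)$ is an abelian group under composition. Circuits have class $0$, and
\begin{enumerate}
\item $[\alpha\otimes\beta]=[\alpha]+[\beta]$, which also equals $[\alpha\beta]$ if $\alpha$ and $\beta$ act on the same algebra;
\item $[\varphi\alpha\varphi^{-1}]=[\alpha]$ for every isomorphism $\varphi:\cA\to\cB$ of product algebras.
\end{enumerate}
In particular, every class is represented by a QCA on $\Mat(Y)$.
\end{lemma}

\begin{proof}
Two choices of $\sigma$ differ by a zero-spread automorphism $\theta$ of $\cA\otimes\Mat(Y)$. Let $\eta$ be a zero-spread automorphism of $\Mat(Y)$ that is implemented by an odd unitary at exactly the same sites as $\theta$. Then $\theta$ and $\Id\otimes\eta$ differ by a layer, and $\Id\otimes\eta$ commutes with $\alpha\otimes\Id$. By Lemma \ref{lem:normal}, conjugation by $\theta$ does not change $\alpha\otimes\Id$ modulo circuits. This proves independence of $\sigma$.

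For fixed $\cA$, the map $\alpha\mapsto[\alpha]$ is a homomorphism that kills circuits. Independence of $\sigma$ gives $[\alpha\otimes\Id_\cB]=[\alpha]=[\Id_\cB\otimes\alpha]$ for every product algebra $\cB$. Since $\alpha\otimes\beta$ is the product of $\alpha\otimes\Id$ and $\Id\otimes\beta$ in either order, the classes form an abelian group and (1) holds.

For (2), compose $\varphi\otimes\varphi^{-1}$ with the swap. This is a QCA on $\cA\otimes\cB$ that conjugates $\alpha\otimes\Id$ to $\Id\otimes\varphi\alpha\varphi^{-1}$. The two have the same class because the group is abelian.
\end{proof}

By the lemma, $[\alpha]=0$ as soon as $\alpha\otimes\beta$ is conjugate to $\beta$ for some QCA $\beta$. We use this twice.

\begin{prop}\label{prop:vacuum}
If a QCA $\alpha$ on $\Mat(Y)$ satisfies $\omega_0\alpha=\omega_0$, then $[\alpha]=0$.
\end{prop}

\begin{proof}
The QCA $\alpha$ is implemented by an automorphism $W$ of the pointed net $\cT$. By Lemma \ref{lem:powers}, $W^\infty$ implements a QCA $\alpha^\infty$ on the product algebra underlying $\cT^\infty$. The regrouping $\cT\otimes\cT^\infty\cong\cT^\infty$ carries $W\otimes W^\infty$ to $W^\infty$. Hence $[\alpha]+[\alpha^\infty]=[\alpha^\infty]$.
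\end{proof}

\begin{prop}\label{prop:half}
Let $\alpha$ be a QCA on $\cM=\Mat(X\times\ZZ)$, and let $S$ be a half-space $X\times(-\infty,n)$ or $X\times(n,\infty)$. If $\alpha$ is the identity on $\cM_S$, then $[\alpha]=0$.
\end{prop}

\begin{proof}
For finite $U\subset S^c$, the algebras $\alpha^{\pm1}(\cM_U)$ supercommute with $\cM_S$, so they lie in $\cM_{S^c}$ by Lemma \ref{lem:split}. Thus $\alpha=\Id\otimes\alpha_0$ for a QCA $\alpha_0$ on $\cM_{S^c}$. We view $\cM_{S^c}$ as a product algebra over $X\times\ZZ$ with $\cH_y=\CC$ for $y\in S$.

Let $\alpha_k$ be the translate of $\alpha_0$, together with its algebra, by $k$ steps away from $S$. At any given site only finitely many of these algebras are non-trivial. So $\beta=\bigotimes_{k\ge0}\alpha_k$ is a QCA on a product algebra. We have $\beta=\alpha_0\otimes\bigotimes_{k\ge1}\alpha_k$, and the second factor is conjugate to $\beta$ by a translation. Hence $[\alpha]=[\alpha_0]=0$.
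\end{proof}

\section{Invertible states}

\begin{definition}\label{def:IP}
A state $\omega$ on $\Mat(Y)$ is \emph{invertible} if $\omega\otimes\tilde\omega=(\omega_0\otimes\omega_0)\gamma$ for some state $\tilde\omega$ and some circuit $\gamma$. States $\omega_1,\omega_2$ are \emph{in the same phase} if $\omega_1\otimes\omega_0=(\omega_2\otimes\omega_0)\gamma$ for some circuit $\gamma$. The set of phases of invertible states is denoted $\IP(Y)$.
\end{definition}

Since on-site automorphisms are circuits, $\IP(Y)$ is an abelian group with $[\omega_1]+[\omega_2]=[\omega_1\otimes\omega_2]$ and zero $[\omega_0]$.

\begin{remark}
The definition in \cite{JST} is worded slightly differently, but gives the same group over $X\times\ZZ$. It asks that invertible states be pure. This does not affect the group, since we show below that every phase contains a pure invertible state $\omega_0\alpha$.

It also allows any product of homogeneous vector states in place of $\omega_0$, and any zero-spread identification of $\Mat(Y)\otimes\Mat(Y)$ with $\Mat(Y)$. These choices differ from ours by zero-spread automorphisms $\theta$ of $\Mat(Y)$. For bosons such a $\theta$ is a layer. For fermions over $X\times\ZZ$ it is a circuit, as follows. Working along each line $\{x\}\times\ZZ$, choose a set of nearest-neighbour edges whose boundary modulo $2$ is the set of sites at which $\theta$ is implemented by an odd unitary. On each chosen edge $\{y,y'\}$ place a gate $v_yv_{y'}$, where $v_y$ is an odd unitary at $y$. This two-layer circuit has spread zero and has the same parity as $\theta$ at every site. It therefore differs from $\theta$ by a layer. For fermions over a general $Y$, such as a point, the parities matter, and Theorem B refers to Definition \ref{def:IP}.
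\end{remark}

\subsection{QCAs and invertible states}

Let $\alpha$ be a QCA on $\Mat(Y)$. The state $\omega_0\alpha$ is invertible, with inverse $\omega_0\alpha^{-1}$, by Lemma \ref{lem:normal}. If $[\alpha]=[\beta]$, then $\alpha\otimes\Id=(\beta\otimes\Id)\gamma$ for a circuit $\gamma$, so $\omega_0\alpha$ and $\omega_0\beta$ are in the same phase. Also $(\omega_0\otimes\omega_0)(\alpha\otimes\beta)=\omega_0\alpha\otimes\omega_0\beta$. We therefore have a homomorphism
\[
\ev:\QCA(Y)\to\IP(Y),\qquad[\alpha]\mapsto[\omega_0\alpha].
\]

\begin{proof}[Proof of Theorem B]
Suppose that $\ev[\alpha]=0$. Then $(\alpha\otimes\Id)\gamma$ fixes $\omega_0\otimes\omega_0$ for some circuit $\gamma$. This QCA has class $[\alpha]$, so $[\alpha]=0$ by Proposition \ref{prop:vacuum}.

Now let $\omega$ be invertible, with inverse $\tilde\omega$. Then $\cN(\omega)\otimes\cN(\tilde\omega)\cong\cT$, and Proposition \ref{prop:swindle} gives $\cN(\omega\otimes\omega_0)\cong\cN(\omega_0)$. This means that $\omega\otimes\omega_0=\omega_0\alpha$ for a QCA $\alpha$ on $\Mat(Y)\otimes\Mat(Y)=\Mat(Y)$. Hence $[\omega]=\ev[\alpha]$.
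\end{proof}

The proof is quantitative. If a circuit of spread $l$ disentangles $\omega\otimes\tilde\omega$, then a QCA of spread $2l$ prepares $\omega\otimes\omega_0$.

\subsection{Invertible quasi-local algebras and invertible states}

For the rest of the paper, $\cM=\Mat(X\times\ZZ)$. We abbreviate $\cM_{X\times(-\infty,n)}$ to $\cM_{<n}$, and similarly for other half-spaces.

\begin{definition}
The \emph{boundary algebra} of a state $\omega$ on $\cM$ at $n\in\ZZ$ is the net over $X$ given by
\[
(\partial_n\omega)_U=\pi_\omega(\cM_{U\times[n,\infty)})''.
\]
We write $\partial\omega=\partial_0\omega$.
\end{definition}

\begin{lemma}\label{lem:boundary}
For all states $\omega,\omega_1,\omega_2$ and circuits $\gamma$ on $\cM$:
\begin{enumerate}
\item $\partial(\omega_1\otimes\omega_2)\cong\partial\omega_1\otimes\partial\omega_2$ and $\partial\omega_0\cong\Mat(X)$;
\item $\partial_n\omega\cong\partial\omega\cong\Mat(X)\otimes\partial\omega$ for all $n$;
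\item $\partial(\omega\gamma)\cong\partial\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The GNS representation of $\omega_1\otimes\omega_2$ is the tensor product of the two GNS representations. The second claim is (T3) together with \eqref{eq:absorb}.

(2) Lemma \ref{lem:split}, applied to $\cM_{U\times\{n\}}$, gives $\partial_n\omega\cong\Mat(X)\otimes\partial_{n+1}\omega$ for every $n$. Since $\Mat(X)\otimes\Mat(X)\cong\Mat(X)$, it follows that $\partial_n\omega\cong\Mat(X)\otimes\partial_n\omega\cong\partial_{n-1}\omega$.

(3) We may assume that $\gamma$ is a layer whose gates have diameter at most an integer $r$. Write $\gamma=\gamma_-\gamma_+$, where $\gamma_+$ consists of the gates whose supports meet $X\times[0,\infty)$. For any automorphism $\beta$, we realize $\pi_{\omega\beta}$ as $\pi_\omega\beta$. Since $\gamma_-$ is the identity on $\cM_{\ge0}$, we have $\partial(\omega\gamma_-)=\partial\omega$. Since $\gamma_+^{\pm1}$ maps $\cM_{U\times[-r,\infty)}$ into $\cM_{U^{+r}\times[-r,\infty)}$, the nets $\partial_{-r}(\omega\gamma_-\gamma_+)$ and $\partial_{-r}(\omega\gamma_-)$ are $r$-interleaved. Now apply (2).
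\end{proof}

If $\omega$ has an inverse $\tilde\omega$, the lemma gives $\partial\omega\otimes\partial\tilde\omega\cong\Mat(X)$, so $\partial\omega$ is invertible. It also shows that the Brauer class of $\partial\omega$ depends only on the phase of $\omega$ and is additive. Thus we have a homomorphism
\[
\partial:\IP(X\times\ZZ)\to\Br(X).
\]
From here on we let $\cM$ act in its vacuum representation. For a QCA $\alpha$ on $\cM$ we then have
\begin{equation}\label{eq:R}
\partial(\omega_0\alpha)_U=\alpha(\cM_{U\times[0,\infty)})''.
\end{equation}

\begin{prop}\label{prop:inj}
The map $\partial:\IP(X\times\ZZ)\to\Br(X)$ is injective.
\end{prop}

\begin{proof}
By Theorem B, an element of the kernel has the form $[\omega_0\alpha]$. Let $\alpha$ have integer spread $l$, and put $\cR=\partial(\omega_0\alpha)$. Since $\cR$ is Brauer trivial, Lemma \ref{lem:boundary}(2) gives an isomorphism $\psi:\Mat(X)\to\cR$. We use $\psi$ to truncate $\alpha$ to a half-space.

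Let $c(x,n)=(x,\min(n,0))$ be the map that collapses $X\times[0,\infty)$ onto $X\times\{0\}$. Define two nets over $X\times(-\infty,0]$ by
\[
\cE_U=\alpha(\cM_{c^{-1}(U)})'',\qquad\cF_U=(\cM_{c^{-1}(U)})''.
\]
The map $c$ does not increase distances, so $c^{-1}(U)^{+l}\subset c^{-1}(U^{+l})$. Hence $\cE$ and $\cF$ are $l$-interleaved.

By (T3), $\cF$ is a product algebra, with $\cH$ at the sites $(x,n)$ for $n<0$ and $(\cH,e)^{\otimes\infty}$ at the sites $(x,0)$. So \eqref{eq:absorb} gives an on-site isomorphism $\kappa:\cF\to\cM_{\le0}$ that is the identity on $\cM_{<0}$.

To describe $\cE$, write $U=U_-\cup(V\times\{0\})$ with $U_-\subset X\times(-\infty,0)$. By \eqref{eq:R}, $\cE_U=\alpha(\cM_{U_-})\vee\cR_V$. By Lemma \ref{lem:split}, the formula $\mu(a\otimes b)=\alpha(a)b$ defines isomorphisms $\cM_{U_-}\otimes\cR_V\to\cE_U$, and these are compatible with inclusions. They give a zero-spread isomorphism $\mu:\cM_{<0}\otimes\cR\to\cE$, where $\cR$ is placed on $X\times\{0\}$.

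The composite
\[
\cM_{\le0}=\cM_{<0}\otimes\Mat(X)\xrightarrow{\ \Id\otimes\psi\ }\cM_{<0}\otimes\cR\xrightarrow{\ \mu\ }\cE\xrightarrow{\ \Id\ }\cF\xrightarrow{\ \kappa\ }\cM_{\le0}
\]
is a QCA. Extend it by the identity on $\cM_{>0}$ to a QCA $\beta$ on $\cM$. If $a\in\cM_{<-l}$, then $\alpha(a)\in\cM_{<0}$, and so $\beta(a)=\kappa(\alpha(a))=\alpha(a)$. Thus $\beta$ is the identity on $\cM_{>0}$ and $\beta^{-1}\alpha$ is the identity on $\cM_{<-l}$. By Proposition \ref{prop:half}, $[\alpha]=[\beta]+[\beta^{-1}\alpha]=0$. Hence $[\omega_0\alpha]=0$.
\end{proof}

\begin{prop}\label{prop:surj}
The map $\partial:\IP(X\times\ZZ)\to\Br(X)$ is surjective.
\end{prop}

\begin{proof}
Let $\varphi:\cA\otimes\cB\to\Mat(X)$ be an isomorphism of spread $l$. Note that $\cA_\emptyset=\cB_\emptyset=\CC$. Place copies $\cA^{(n)}$ and $\cB^{(n)}$ on each slice $X\times\{n\}$. This defines a quasi-local algebra $\bigotimes_n\cA^{(n)}\otimes\cB^{(n)}$ over $X\times\ZZ$, in which each local algebra is a finite tensor product. Applying $\varphi$ on every slice identifies it with $\cM$, with spread $l$. The \emph{generalized shift} $\alpha$ is the QCA on $\cM$ that fixes each $\cA^{(n)}$ and moves $\cB^{(n)}$ to $\cB^{(n+1)}$.

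Consider the net $\cD_U=\cA^{(0)}_U\vee(\cM_{U\times[1,\infty)})''$ over $X$. By (T3), \eqref{eq:absorb} and Lemma \ref{lem:split}, $\cD\cong\cA\otimes\Mat(X)$. For $n\ge0$ we have
\[
\alpha(\cM_{U\times\{n\}})\subset\cA^{(n)}_{U^{+l}}\vee\cB^{(n+1)}_{U^{+l}}\subset\cD_{U^{+2l}}.
\]
Conversely, $\alpha^{-1}(\cA^{(0)}_U)=\cA^{(0)}_U\subset\cM_{U^{+l}\times\{0\}}$, and for $n\ge1$
\[
\alpha^{-1}(\cM_{U\times\{n\}})\subset\cM_{U^{+2l}\times\{n-1,n\}}\subset\cM_{U^{+2l}\times[0,\infty)}.
\]
By \eqref{eq:R}, the nets $\partial(\omega_0\alpha)$ and $\cD$ are $2l$-interleaved. Hence $\partial[\omega_0\alpha]=[\cA]$.
\end{proof}

Propositions \ref{prop:inj} and \ref{prop:surj} give the following theorem. Together with Theorem B for $Y=X\times\ZZ$, it proves Theorem A.

\begin{theorem}\label{thm:boundary}
The boundary algebra defines an isomorphism $\partial:\IP(X\times\ZZ)\to\Br(X)$.
\end{theorem}

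\begin{remark}\label{rem:maps}
These are the isomorphisms of \cite{JST}. The maps $\ev$ and $\partial$ are the same by definition, and Proposition \ref{prop:surj} shows that the generalized shift inverts $\partial\circ\ev$. It remains to consider the right boundary algebra of a QCA $\alpha$ of spread $l$. For integers $a<-3l$ and $b>3l$, it is defined in \cite[\S4.1]{JST} by
\[
\cB_U=\alpha(\cM_{U^{+l}\times[0,b+l]})\cap\cM_{U\times[a,b]}.
\]
Put $\cD_U=\cB_U\vee(\cM_{U\times(b,\infty)})''$, so that $\cD\cong\cB\otimes\Mat(X)$ as above. By \eqref{eq:R}, $\cD_U\subset\partial(\omega_0\alpha)_{U^{+l}}$. In the other direction, $\alpha(\cM_{U\times[0,2l]})\subset\cB_{U^{+l}}$. Moreover $\cM_{V\times(l,b]}\subset\cB_V$ for every finite $V$, so that
\[
\alpha(\cM_{U\times(2l,\infty)})\subset\cM_{U^{+l}\times(l,\infty)}\subset\cD_{U^{+l}}.
\]
Thus $\cD$ and $\partial(\omega_0\alpha)$ are $l$-interleaved, and $[\cB]=\partial\,\ev[\alpha]$. Reflecting $\ZZ$ gives the corresponding statements for left boundary algebras.
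\end{remark}

\end{document}
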